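\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Stability of circles]{Stability of circles under the uniformly compressing mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shi and Vorotnikov proved that the normalized uniformly compressing mean curvature flow of a nearly circular loop exists for all time and tends exponentially to a circle. We give a short proof based on a {\L}ojasiewicz inequality, which is obtained from Fourier series. The decay rate improves from $e^{-t/16}$ to $e^{-4t/5}$. A separate convexity argument recovers their generalized solutions for Lipschitz data and shows that these are unique.
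\end{abstract}
\maketitle

\section{Introduction}

The uniformly compressing mean curvature flow \cite{SV} is a variant of the mean curvature flow in which all parts of a submanifold lose volume at the same relative rate. For loops in $\R^d$, $d\ge2$, normalized to have fixed length, it takes the form
\begin{equation}\label{flow}
\xi_t=(\sigma\xi_s)_s+\xi,\qquad -\sigma_{ss}+|\xi_{ss}|^2\sigma=1 .
\end{equation}
The tension $\sigma$ enforces the constraint $|\xi_s|=1$, under which \eqref{flow} is the steepest ascent of the $L^2$-mass. The system is parabolic as long as $\sigma$ stays away from zero. Related flows of inextensible strings and networks are studied in \cite{SV2,TV}.

The central result of Shi and Vorotnikov \cite[Theorems 2 and 3]{SV} is that a $C^{2+\alpha}$ loop which is $H^2$-close to a circle generates a global classical solution, and that this solution converges uniformly to a circle at the rate $e^{-t/16}$. Their proof is the only one we know. It splits the solution into a moving circle and a remainder, and constructs the radius and phase of the circle from a system of ODEs. The decay of the remainder in $L^2$, its decay in $H^1$, and the convergence of the two parameters are then established in turn. All this rests on the monotonicity of the mean tension, which is derived from the evolution of the curvature along the unnormalized flow.

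In this paper we replace that analysis by two estimates for a single loop, in which time plays no role. Let $E$ be the deficit of the $L^2$-mass, and let $h$ be the velocity prescribed by \eqref{flow}. For every unit-speed loop of length $2\pi$ with zero mean we show that
\[
\|\sigma-1\|_{L^\infty}\le C\big(\|h\|+\sqrt E\big),\qquad \|h\|^2\ge \tfrac45E-CE^{3/2}.
\]
Comparing a solution with its time shift shows that $E+\|h\|^2$ does not increase. The first estimate therefore keeps the system uniformly parabolic, and the second gives convergence at the rate $e^{-4t/5}$. Local existence is proved along the way. Apart from textbook inequalities, the argument uses only the Schauder theorem for a linear scalar equation.

We use no result of \cite{SV}, but several ideas come from there. These are the fixed point scheme, the role of the mean tension, the quadratic identity for the difference of two unit tangents, and the control of $\sigma_s$ by the tangential velocity. The projection property of the tension is also found in \cite{Pr}. Deducing convergence from a gradient inequality is the method of {\L}ojasiewicz and Simon \cite{Lo,Si}; see \cite{MNPR} for its link with quantitative isoperimetric inequalities for curves. The use of Fourier series for such inequalities goes back to Hurwitz \cite{Hu}.

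The last subsection is independent of the rest. There we reprove the existence of generalized solutions \cite[Theorem 4]{SV} and establish their uniqueness, which was conjectured in \cite[Remark 3.21]{SV}. We view the flow as an evolution in the convex set $\{|\xi_s|\le1\}$, as is done for scalar functions in the theory of collapsing sandpiles \cite{EFG}.

Our loops have length $2\pi$. The substitution $(\xi,\sigma)\mapsto(2\pi\xi,4\pi^2\sigma)(t,s/2\pi)$ converts the solutions of length $1$ in \cite{SV} into ours without changing time.

\section{The flow}

\subsection{Tension and velocity}
Let $\T=\R/2\pi\mathbb Z$. We write $\fint$ for the mean over $\T$, and set $\la f,g\ra=\fint f\cdot g$ and $\|f\|^2=\la f,f\ra$. The letter $C$ denotes absolute constants. Let
\begin{align*}
\cA&:=\Big\{\xi\in C^2(\T;\R^d):\ |\xi_s|=1,\ \fint\xi=0\Big\},\\
\cC&:=\{e_1\cos s+e_2\sin s:\ e_1,e_2\in\R^d\text{ orthonormal}\}\subset\cA .
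\end{align*}
Wirtinger's inequality gives $\|\xi\|\le1\le\|\xi_{ss}\|$ on $\cA$.

\begin{lem}\label{lem:tension}
Let $\xi\in C^2(\T;\R^d)$ and $\|\xi_{ss}\|\ge\frac12$. The second equation in \eqref{flow} has a unique solution $\sigma=\sigma_\xi\in C^2(\T)$, and
\[
\sigma\ge\|\xi_{ss}\|_{L^\infty}^{-2},\qquad \fint\sigma|\xi_{ss}|^2=1,\qquad \|\sigma\|_{C^1}\le C .
\]
On $C^2$-bounded sets of such curves, $\xi\mapsto\sigma_\xi$ is bounded and Lipschitz from $C^2$ to $C^2$.
\end{lem}

\begin{proof}
Put $q=|\xi_{ss}|^2$. The operator $-\partial_s^2+q$ is coercive on $H^1$, so it is invertible and obeys the comparison principle. At a minimum point of $\sigma$ we have $q\sigma\ge1$, which gives the lower bound. Averaging the equation gives $\fint q\sigma=1$. Hence $\min\sigma\le4$ and $\fint|\sigma_{ss}|\le2$, and the $C^1$ bound follows. For two curves,
\[
(-\partial_s^2+q_1)(\sigma_1-\sigma_2)=(q_2-q_1)\sigma_2 ,
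\]
so $|\sigma_1-\sigma_2|\le\|(q_1-q_2)\sigma_2\|_{L^\infty}\,\sigma_1$ by comparison. The equations then control the second derivatives.
\end{proof}

To each $\xi\in\cA$ we attach its tension $\sigma=\sigma_\xi$, its velocity and its deficit:
\[
h:=(\sigma\xi_s)_s+\xi,\qquad E:=1-\|\xi\|^2\in[0,1].
\]
Since $\xi_s\cdot\xi_{ss}=0$, every $\varphi\in C^1(\T)$ satisfies
\[
\la h,(\varphi\xi_s)_s\ra=\fint\big(\sigma_s\varphi_s+\sigma|\xi_{ss}|^2\varphi-\varphi\big)=0 .
\]
The choices $\varphi=\sigma$ and $\varphi=\sigma-1$ give
\begin{equation}\label{velocity}
\|h\|^2=\la h,\xi\ra=1-E-\fint\sigma,\qquad \|h\|\le\|\xi+\xi_{ss}\| .
\end{equation}
If $w\in\cC$ and $v=\xi-w$, then $w_{ss}=-w$ implies
\begin{equation}\label{deficit}
E=\|\xi_s\|^2-\|\xi\|^2=\la\xi_s,v_s\ra-\la\xi,v\ra=\|v_s\|^2-\|v\|^2 .
\end{equation}

\subsection{Evolution of the deficit and the velocity}
A \emph{classical solution} is a pair $(\xi,\sigma)$ which is continuous in time with values in $C^2(\T)$ and satisfies \eqref{flow} pointwise.

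\begin{prop}\label{prop:mono}
A datum $\xi_0\in\cA$ has at most one classical solution on a given time interval. This solution stays in $\cA$ and satisfies
\begin{equation}\label{mono}
E'(t)=-2\|h(t)\|^2,\qquad E(t)+\|h(t)\|^2\le E(0)+\|h(0)\|^2 .
\end{equation}
\end{prop}

\begin{proof}
1. The mean of $\xi$ remains zero, since $\frac d{dt}\fint\xi=\fint\xi$. Looking at a minimum point shows again that $\sigma>0$. For $Z=|\xi_s|^2-1$ we have
\begin{align*}
\frac14\frac d{dt}\|Z\|^2&=-\la\xi_t,(Z\xi_s)_s\ra\\
&=-\fint\big(\sigma_sZ_s+\sigma|\xi_{ss}|^2Z-Z\big)-\frac12\fint\sigma Z_s^2+\fint\Big(1+\frac34\sigma_{ss}\Big)Z^2 .
\end{align*}
The first equality follows by integrating by parts in the difference quotient, so $\xi_{st}$ is not needed. The first integral in the second line vanishes by the equation for $\sigma$. Gronwall's lemma gives $Z=0$. Thus $\xi(t)\in\cA$ and $\xi_t=h$, and \eqref{velocity} yields $E'=-2\|h\|^2$.

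2. Let $(\tilde\xi,\tilde\sigma)$ be another solution with values in $\cA$. As $\xi_s$ and $\tilde\xi_s$ are unit vectors,
\[
\frac d{dt}\|\xi-\tilde\xi\|^2=2\|\xi-\tilde\xi\|^2-\fint(\sigma+\tilde\sigma)|\xi_s-\tilde\xi_s|^2\le2\|\xi-\tilde\xi\|^2 .
\]
This proves uniqueness. Now take $\tilde\xi(t)=\xi(t+\delta)$, integrate in time, divide by $\delta^2$ and let $\delta\to0$. We obtain
\[
\|h(t)\|^2-\|h(0)\|^2\le2\int_0^t\|h\|^2=E(0)-E(t).\qedhere
\]
\end{proof}

\section{Existence and long-time behaviour}

\subsection{Local well-posedness and continuation}
Fix $\alpha\in(0,1)$. For a time interval $I$, let $X^\alpha(I)$ be the solution class of \cite{SV}. It consists of those $\xi$ for which $\|\xi(t)\|_{C^{2+\alpha}}+\|\xi_t(t)\|_{C^\alpha}$ is bounded on $I$ and $\xi,\xi_s,\xi_{ss},\xi_t$ are uniformly $\frac\alpha2$-H\"older in time. Interpolating $C^2$ between $C^\alpha$ and $C^{2+\alpha}$ gives
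\begin{equation}\label{interp}
\|\eta(t)-\eta(t')\|_{C^2}\le N(\alpha,d)\,|t-t'|^{\alpha/2}\sup_I\big(\|\eta\|_{C^{2+\alpha}}+\|\eta_t\|_{C^\alpha}\big).
\end{equation}
By \eqref{flow}, \eqref{interp} and Lemma \ref{lem:tension}, a classical solution with values in $\cA$ belongs to $X^\alpha(I)$ as soon as it is bounded in $C^{2+\alpha}(\T)$.

We use the linear Schauder theorem in the form which requires no H\"older continuity in time. Such estimates originate with Brandt \cite{Bra}; the following is the periodic case of \cite[Theorem 2.8]{KP}. Let $a,f$ be continuous on $[0,T]\times\T$ and bounded in $C^\alpha(\T)$ uniformly in $t$, with $a$ scalar and $a\ge\nu>0$. For $\eta_0\in C^{2+\alpha}$, the problem
\begin{equation}\label{linear}
\eta_t=a\eta_{ss}-\eta+f,\qquad \eta(0)=\eta_0
\end{equation}
has a unique solution bounded in $C^{2+\alpha}(\T)$, and
\begin{equation}\label{schauder}
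\sup_t\big(\|\eta\|_{C^{2+\alpha}}+\|\eta_t\|_{C^\alpha}\big)\le N\Big(\|\eta_0\|_{C^{2+\alpha}}+\sup_t\|f\|_{C^\alpha}\Big).
\end{equation}
Here $N$ depends only on $\alpha,d,\nu$ and a bound for $\sup_t\|a\|_{C^\alpha}$; in particular, it does not depend on $T$. The first equation in \eqref{flow} has the form \eqref{linear} with
\begin{equation}\label{coeff}
a=\sigma,\qquad f=\sigma_s\xi_s+2\xi .
\end{equation}

\begin{thm}\label{thm:local}
Let $\xi_0\in\cA$ and $\|\xi_0\|_{C^{2+\alpha}}\le R$.
\begin{itemize}
\item[(i)] There is a solution $\xi\in X^\alpha([0,T])$ with $\xi(0)=\xi_0$, where $T=T(R,\alpha,d)>0$.
\item[(ii)] If $\sigma\ge\frac12$ on the maximal interval of existence of this solution, then that interval is $[0,\infty)$, and $\xi\in X^\alpha([0,\infty))$.
\end{itemize}
\end{thm}

\begin{proof}
In this proof the constants $N$ depend only on $R,\alpha,d$.

1. Let $B$ be the closed ball of radius $\frac12$ about $\xi_0$ in $Y=C([0,T];C^2)$. Every $\xi\in B$ has $\|\xi_{ss}(t)\|\ge\frac12$. Define $a,f$ by \eqref{coeff} with $\sigma=\sigma_{\xi(t)}$. By Lemma \ref{lem:tension}, $a\ge1/N$, and $\xi\mapsto(a,f)$ is bounded and Lipschitz from $B$ to $C([0,T];C^1)$. Let $\Phi(\xi)=\eta$ solve \eqref{linear} with $\eta_0=\xi_0$. By \eqref{schauder} and \eqref{interp},
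\[
\sup_t\|\eta\|_{C^{2+\alpha}}\le N,\qquad \|\eta-\xi_0\|_Y\le NT^{\alpha/2}.
\]
The difference $\eta_1-\eta_2$ of two images solves \eqref{linear} with coefficient $a_1$, zero datum and source $(a_1-a_2)(\eta_2)_{ss}+f_1-f_2$. The same two estimates give
\[
\|\eta_1-\eta_2\|_Y\le NT^{\alpha/2}\|\xi_1-\xi_2\|_Y .
\]
For small $T$ the map $\Phi$ is a contraction of $B$, and its fixed point proves (i).

2. On a compact subinterval $[0,T']$ of the maximal interval, put
\[
K=\max_t\|\xi_{ss}\|_{L^\infty}\ge1,\qquad M=\sup_t\|\xi\|_{C^{2+\alpha}}\ge K .
\]
Lemma \ref{lem:tension} gives $\|\sigma\|_{C^1}\le C$ and, as $\sigma\ge\frac12$, also $\|\xi_{ss}\|^2\le2$. Moreover, $|f|\le C$ and $|f_s|\le CK^2$, so $\|f\|_{C^\alpha}\le CK^{2\alpha}$. Thus $M\le NK^{2\alpha}$ by \eqref{schauder}.

At a time when $K$ is attained, $|\xi_{ss}|\ge K/2$ on an arc of length $(K/2M)^{1/\alpha}$. Since $\|\xi_{ss}\|^2\le2$, this forces $K^{1+2\alpha}\le NM$. The two inequalities bound $K$ and $M$ independently of $T'$. Hence (i) can be iterated with a fixed time step, and (ii) follows.
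\end{proof}

\subsection{Loops with a small deficit}
Throughout this subsection $\xi\in\cA$ is a fixed loop. We first show that its deficit controls its distance to the circles.

\begin{lem}\label{lem:circle}
There is $w\in\cC$ such that $\|\xi_s-w_s\|^2\le\frac94E+CE^{3/2}$.
\end{lem}

\begin{proof}
Write $\xi_s=\sum_{n\ge1}u_n$ with $u_n=a_n\cos ns+b_n\sin ns$, and let $r=\xi_s-u_1$. Since $E=\sum(1-n^{-2})\|u_n\|^2$, a termwise comparison gives
\begin{equation}\label{modes}
\|r\|^2+\|u_3\|^2\le\tfrac94E .
\end{equation}
By the singular value decomposition, after a shift of $s$ we have $u_1=\lambda e_1\cos s+\mu e_2\sin s$, with $e_1,e_2$ orthonormal and $\lambda,\mu\ge0$. The constraint $|\xi_s|^2=1$ reads
\[
1=\frac{\lambda^2+\mu^2}2+\frac{\lambda^2-\mu^2}2\cos2s+2u_1\cdot r+|r|^2 .
\]
Test it with $1$ and with $\cos2s$. The function $2u_1(s)\cos2s$ equals $u_1(3s)$ plus a first harmonic, and $\|u_1\|\le1$. Therefore
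\[
\frac{\lambda^2+\mu^2}2=1-\|r\|^2,\qquad \frac{|\lambda^2-\mu^2|}4\le\|u_3\|+\|r\|^2 .
\]
Hence $|\lambda-1|\le|\lambda^2-1|\le2\|u_3\|+3\|r\|^2$. The identity $2(\lambda-1)=(\lambda^2-1)-(\lambda-1)^2$ improves this to $|\lambda-1|\le\|u_3\|+CE$, and the same holds for $\mu$. For $w=e_1\sin s-e_2\cos s$ we get
\[
\|\xi_s-w_s\|^2=\|r\|^2+\frac{(\lambda-1)^2+(\mu-1)^2}2\le\|r\|^2+\|u_3\|^2+CE^{3/2},
\]
and \eqref{modes} completes the proof.
\end{proof}

The two estimates announced in the Introduction follow by pairing $h$ with $\xi_s$ and with $\xi-w$.

\begin{prop}\label{prop:static}
There are absolute constants $C,C_*>0$ such that every $\xi\in\cA$ satisfies
\begin{align}
\|\sigma-1\|_{L^\infty}&\le C\big(\|h\|+\sqrt E\big),\label{parab}\\
\|h\|^2&\ge\tfrac45E\big(1-C_*\sqrt E\big).\label{loj}
\end{align}
\end{prop}

\begin{proof}
Let $y=\sqrt E\le1$ and $v=\xi-w$, with $w$ from Lemma \ref{lem:circle}. By that lemma and \eqref{deficit},
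\[
\|v_s\|\le Cy,\qquad \|v\|\le\tfrac{\sqrt5}2\,y(1+Cy).
\]

1. Since $w\cdot w_s=0$, we have
\[
\sigma_s=(h-\xi)\cdot\xi_s=(h-v)\cdot\xi_s-w\cdot v_s ,
\]
so $\|\sigma_s\|\le\|h\|+Cy$. By \eqref{velocity}, the number $1-\fint\sigma=\|h\|^2+y^2$ lies in $[0,1]$, so it is at most $\|h\|+y$. This proves \eqref{parab}.

2. Since $\xi_s$ and $w_s$ are unit vectors, $\xi_s\cdot v_s=\frac12|v_s|^2$. Together with \eqref{deficit} this gives
\[
\la h,v\ra=\la\xi,v\ra-\fint\sigma\,\xi_s\cdot v_s=-E-\frac12\fint(\sigma-1)|v_s|^2 .
\]
By \eqref{parab}, $y^2\le\|h\|\,\|v\|+Cy^2(\|h\|+y)$, and therefore
\[
y(1-Cy)\le\tfrac{\sqrt5}2(1+Cy)\|h\| .
\]
If $Cy\le1$, squaring and using $\big(\frac{1-x}{1+x}\big)^2\ge1-4x$ for $x\ge0$ gives \eqref{loj} with $C_*=4C$. Otherwise the right-hand side of \eqref{loj} is negative.
\end{proof}

\subsection{Global existence and convergence to a circle}
We can now prove the main theorem.

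\begin{thm}\label{thm:main}
There are absolute constants $\epsilon_0,C>0$ with the following property. Let $w_0\in\cC$ and $\xi_0\in\cA\cap C^{2+\alpha}$ satisfy $\|\xi_0-w_0\|_{H^2}\le\epsilon_0$. Then \eqref{flow} has a unique solution $\xi\in X^\alpha([0,\infty))$ with $\xi(0)=\xi_0$, and there is $w_\infty\in\cC$ such that
\begin{equation}\label{decay}
\|\xi(t)-w_\infty\|_{L^\infty}+\|\xi(t)-w_\infty\|_{H^1}\le Ce^{-4t/5}\|\xi_0-w_0\|_{H^1},\qquad t\ge0 .
\end{equation}
If $\xi_0$ lies in the plane of $w_0$, in particular if $d=2$, then $w_\infty=w_0(\cdot+\theta_\infty)$ for some $\theta_\infty\in\R$.
\end{thm}

\begin{proof}
1. Put $v=\xi_0-w_0$. By \eqref{deficit} and \eqref{velocity}, $E(0)\le\|v_s\|^2$ and $\|h(0)\|\le\|v+v_{ss}\|$. As long as the solution exists, \eqref{mono} and \eqref{parab} give $|\sigma-1|\le C\epsilon_0$. Choose $\epsilon_0$ so small that $C\epsilon_0\le\frac12$ and $C_*\sqrt{E(0)}\le\frac12$. By Theorem \ref{thm:local} the solution is global and belongs to $X^\alpha([0,\infty))$. It is unique by Proposition \ref{prop:mono}.

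2. The function $y=\sqrt E$ is nonincreasing. If it reaches zero, then $h=0$ from that time on by \eqref{mono}. While $y>0$ we have $-y'=\|h\|^2/y$, and \eqref{loj} yields
\[
\Big(\frac1y-C_*\Big)'\ge\frac45\Big(\frac1y-C_*\Big),\qquad -y'\ge\frac12\|h\| .
\]
For the second inequality we used $\|h\|^2\ge\frac25y^2$. Since $1/y(0)-C_*\ge1/(2y(0))$, integration gives
\[
y(t)\le2y(0)e^{-4t/5},\qquad \int_t^\infty\|h\|\le2y(t).
\]

3. Consequently $\xi(t)$ has a limit $w_\infty$ in $L^2$, and $\|\xi(t)-w_\infty\|\le2y(t)$. The set $\cC$ is compact, so $w_\infty\in\cC$ by Lemma \ref{lem:circle}. By \eqref{deficit},
\[
\|(\xi(t)-w_\infty)_s\|^2=E(t)+\|\xi(t)-w_\infty\|^2\le5y(t)^2 .
\]
The embedding $H^1\subset L^\infty$ now gives \eqref{decay}.

4. Suppose that $\xi_0$ lies in the plane of $w_0$. By uniqueness, the solution is fixed by the orthogonal reflection in that plane. Thus $w_\infty(s)=w_0(\theta_\infty\pm s)$ for some $\theta_\infty$. The minus sign would give $\|w_\infty-w_0\|=\sqrt2$, whereas $\|w_\infty-w_0\|\le\|v\|+2y(0)\le C\epsilon_0$. It is therefore excluded for small $\epsilon_0$.
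\end{proof}

\begin{rmk}
In \cite[Theorem 3]{SV} the limit is written as $w_0(\cdot+\theta_\infty)$ in every dimension. For $d\ge3$ a rotation of the plane has to be allowed, as it is above. Indeed, each element of $\cC$ is a steady state with $\sigma=1$, so a slightly tilted copy of $w_0$ never approaches the plane of $w_0$. With this necessary correction, Theorem \ref{thm:main} contains \cite[Theorems 2 and 3]{SV}.
\end{rmk}

\subsection{Arbitrary Lipschitz data}
Let $\cK:=\{\eta\in W^{1,\infty}(\T;\R^d):|\eta_s|\le1\}$, a closed convex subset of $L^2$. The following notion is that of \cite[Definition 3.18]{SV}.

\begin{defi}
A \emph{generalized solution} with datum $\xi_0\in\cK$ is a pair $(\xi,\sigma)$ with
\[
\xi\in L^\infty_{loc}([0,\infty);W^{1,\infty}),\quad \xi_t\in L^2_{loc}([0,\infty);L^2),\quad \sigma,\ \sigma\xi_s\in L^2_{loc}([0,\infty);H^1),
\]
such that $\xi(0)=\xi_0$, $\|\xi_t\|^2\le\la\xi,\xi_t\ra$ for a.e.\ $t$, and
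\begin{equation}\label{weak}
\xi_t=(\sigma\xi_s)_s+\xi,\qquad |\xi_s|\le1,\qquad \sigma(1-|\xi_s|^2)=0\qquad\text{a.e.}
\end{equation}
\end{defi}

\begin{thm}\label{thm:weak}
Every $\xi_0\in\cK$ has exactly one generalized solution $(\xi,\sigma)$, and $\sigma\ge0$.
\end{thm}

We use a classical fact which holds for any closed convex subset $\cK$ of a Hilbert space (\cite[Th\'eor\`eme 3.17]{Bre}, applied to the normal cone of $\cK$). For each $\xi_0\in\cK$ there is a locally Lipschitz curve $\xi:[0,\infty)\to\cK$ with $\xi(0)=\xi_0$ such that, for a.e.\ $t$,
\begin{equation}\label{vi}
\la\xi_t-\xi,\eta-\xi\ra\ge0\qquad\text{for all }\eta\in\cK .
\end{equation}
By Gronwall's lemma it is unique among locally absolutely continuous curves. Our task is to produce the tension, and to show that every generalized solution obeys \eqref{vi}.

\begin{proof}[Proof of Theorem \ref{thm:weak}]
1. Fix a time $t>0$ at which $\xi$ is differentiable in $L^2$ and \eqref{vi} holds. Taking $\eta=\xi(t\pm\delta)$ and letting $\delta\to0$ gives $\|\xi_t\|^2=\la\xi,\xi_t\ra$. Taking $\eta=\xi+\mathrm{const}$ shows that $\xi_t-\xi$ has zero mean. Among its primitives, choose $\kappa\in H^1$ with the least $L^1$ norm. Then $\|\kappa\|_{H^1}\le C\|\xi_t-\xi\|$. By minimality and the Hahn--Banach theorem, there is $z\in L^\infty$ with
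\[
|z|\le1,\qquad\fint z=0,\qquad\fint\kappa\cdot z=\fint|\kappa| .
\]
Taking for $\eta$ a primitive of $z$, we find $\fint(\kappa\cdot\xi_s-|\kappa|)\ge0$. Since $|\xi_s|\le1$, it follows that $\xi_s=\kappa/|\kappa|$ a.e.\ on $\{\kappa\ne0\}$. Thus $\sigma:=|\kappa|$ satisfies $\sigma\xi_s=\kappa$ and \eqref{weak}, and $\|\sigma\|_{H^1}\le\|\kappa\|_{H^1}$.

2. Suppose that $\sigma_1,\sigma_2\in H^1$ both satisfy \eqref{weak} at some time, with the same $\xi$. Then $(\sigma_1-\sigma_2)\xi_s$ is a constant vector $c$, and $|\sigma_1-\sigma_2|=|c|$ by the last condition in \eqref{weak}. By continuity $\sigma_1-\sigma_2$ is constant, and averaging gives $c=0$. So $\xi$ determines $\sigma$. In particular, the minimizing primitive in step 1 is unique, and hence depends continuously on $\xi_t-\xi\in L^2$. It is therefore measurable in $t$, and existence is proved.

3. Let $(\xi,\sigma)$ be any generalized solution. Fix a time $t>0$ at which $\xi$ is differentiable in $L^2$, \eqref{weak} holds, and both $\sigma$ and $\kappa=\sigma\xi_s$ are in $H^1$. As $|\kappa|=|\sigma|$, the field $\kappa$ vanishes on the boundary of the open set $U=\{\sigma<0\}$. Hence $\psi=\kappa\mathbf 1_U$ is in $H^1$, with $\psi_s=\kappa_s\mathbf 1_U$. Since $\psi\cdot\xi_s=-|\psi|$, the curve $\xi(t)$ maximizes $\eta\mapsto\la\psi_s,\eta\ra$ over $\cK$. Differentiating in time gives
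\[
0=\la\psi_s,\xi_t\ra=\la\psi_s,\kappa_s+\xi\ra=\|\psi_s\|^2+\fint|\psi| .
\]
So $\psi=0$, that is, $\sigma\ge0$. Finally, every $\eta\in\cK$ satisfies
\[
\la\xi_t-\xi,\eta-\xi\ra=\fint\sigma(1-\xi_s\cdot\eta_s)\ge0 .
\]
Thus $\xi$ is the unique solution of \eqref{vi}, and $\sigma$ is unique by step 2.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bra} A.~Brandt, \emph{Interior Schauder estimates for parabolic differential- (or difference-) equations via the maximum principle}, Israel J. Math. 7 (1969), 254--262.

\bibitem{Bre} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{EFG} L.~C.~Evans, M.~Feldman and R.~F.~Gariepy, \emph{Fast/slow diffusion and collapsing sandpiles}, J. Differential Equations 137 (1997), 166--209.

\bibitem{Hu} A.~Hurwitz, \emph{Sur quelques applications g\'eom\'etriques des s\'eries de Fourier}, Ann. Sci. \'Ecole Norm. Sup. 19 (1902), 357--408.

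\bibitem{KP} N.~V.~Krylov and E.~Priola, \emph{Elliptic and parabolic second-order PDEs with growing coefficients}, Comm. Partial Differential Equations 35 (2010), 1--22; arXiv:0806.3100.

\bibitem{Lo} S.~{\L}ojasiewicz, \emph{Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels}, in Les \'Equations aux D\'eriv\'ees Partielles, CNRS, Paris, 1963, 87--89.

\bibitem{MNPR} E.~M\"ader-Baumdicker, R.~Neumayer, J.~Park and M.~Rupflin, \emph{Quantitative estimates for the relative isoperimetric problem and its gradient flow outside convex bodies in the plane}, arXiv:2508.21198.

\bibitem{Pr} S.~C.~Preston, \emph{The geometry of whips}, Ann. Global Anal. Geom. 41 (2012), 281--305.

\bibitem{SV2} W.~Shi and D.~Vorotnikov, \emph{The gradient flow of the potential energy on the space of arcs}, arXiv:1702.00747.

\bibitem{SV} W.~Shi and D.~Vorotnikov, \emph{Uniformly compressing mean curvature flow}, arXiv:1711.03864.

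\bibitem{Si} L.~Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983), 525--571.

\bibitem{TV} A.~Telciyan and D.~Vorotnikov, \emph{Overdamped dynamics of a falling inextensible network: existence of solutions}, arXiv:2201.05547.

\end{thebibliography}
\end{document}
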